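\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dif}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The remainder in Kalm\'ar's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kalm\'ar's formula for the mean number of ordered factorizations holds with relative error $O(\exp(-c(\log x)^{\kappa}))$, where $\kappa=0.2243\ldots$. The previous bound was $O(\exp(-(\log\log x)^{3/2-\varepsilon}))$, and the new one is best possible apart from the value of $\kappa$. The proof combines a one-sided Tauberian argument with an unconditional estimate for sums $\sum n^{it}$ of length only $\log^2 t$. This estimate also shortens the known gaps between very smooth numbers and between divisors of $n!$.
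\end{abstract}

\maketitle

\section{Introduction}

Let $f(n)$ count the ways of writing $n$ as an ordered product of integers greater than $1$, with $f(1)=1$. The Dirichlet series of $f$ is $1/(2-\zeta(s))$, and its mean value was found by Kalm\'ar \cite{kalmar} in 1931.

\begin{theorem}\label{th:kalmar}
Let $\rho=1.72864\ldots$ be the solution of $\zeta(\rho)=2$ in $(1,\infty)$. Then
\begin{equation}
\sum_{n\le x}f(n)=-\frac{x^{\rho}}{\rho\,\zeta'(\rho)}\big(1+R(x)\big),\qquad R(x)\to0,\quad x\to\infty.
\end{equation}
\end{theorem}

This is now a standard application of the Wiener-Ikehara theorem. Estimating $R(x)$ is much harder. By almost periodicity, $\zeta(\rho+it)$ returns arbitrarily close to $2$, so that the poles of the Dirichlet series approach the line $\Re s=\rho$. How fast they do so depends on how well $\log 2,\log 3,\log 5,\dots$ can be simultaneously approximated.

Let us recall what is known. Kalm\'ar obtained $R(x)\ll\exp(-c\log\log x\log\log\log x)$. Ikehara \cite{ikehara} improved this to $R(x)\ll\exp(-(\log\log x)^{4/3-\varepsilon})$, and Hwang \cite{hwang} reached
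\begin{equation}\label{eq:hwang}
R(x)\ll_\varepsilon\exp\big(-(\log\log x)^{3/2-\varepsilon}\big),
\end{equation}
which to our knowledge has remained the record. The exponent $3/2$ is the one produced by Vinogradov's estimate for $\sum_{n\le N}n^{it}$ (see \cite{ford}), which is non-trivial only for $\log N\gg(\log t)^{2/3}$.

In the opposite direction, Klazar and Luca \cite{klazar-luca} showed that, for some $C>0$,
\begin{equation}\label{eq:KL}
f(n)>n^{\rho}\exp\big(-C(\log n/\log\log n)^{1/\rho}\big)\quad\text{for infinitely many } n;
\end{equation}
see \cite{dhn} for a refinement. Since the sum in Theorem \ref{th:kalmar} jumps by $f(n)$, no estimate $R(x)\ll\exp(-c(\log x)^{1/\rho})$ can hold. Thus the upper bound for $R$ involves a power of $\log\log x$ and the obstruction a power of $\log x$. We show that the second scale is the true one.

\begin{theorem}\label{th:sample}
There is a constant $c>0$ such that
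\begin{equation}\label{eq:sample}
R(x)\ll\exp\big(-c(\log x)^{1/(2\rho+1)}\big),\qquad x\ge2.
\end{equation}
\end{theorem}

We do not determine the optimal exponent of $\log x$. By \eqref{eq:KL} and \eqref{eq:sample} it lies between $1/(2\rho+1)=0.2243\ldots$ and $1/\rho=0.5784\ldots$. Theorem \ref{th:sample} is a case of Theorem \ref{th:main}, which also covers factorizations into primes or into squarefree numbers.

The Tauberian part of the proof follows Debruyne's quantified Wiener-Ikehara theorem \cite{deb-wi}, which builds on \cite{deb-ik}. One first proves a rough upper bound and uses it to remove the exponential weight from the monotonicity condition. One then integrates against a kernel that changes sign at the origin. This compares the remainder pointwise with an average involving essentially only frequencies up to a freely chosen height. What is left is to bound the Laplace transform up to that height.

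The new ingredient is this bound, for which we need only a very small amount of cancellation in $\sum_{n\le N}n^{it}$. Theorem \ref{th:sum} provides it as soon as $N\gg\log^2t$. Its proof draws on several older ideas. Berend and Harmse \cite{berend-harmse} used high-order differences of $\log n$ to study the divisors of $n!$. Differences of order $k$ magnify errors by $2^k$, and we replace them by combinations with coefficients $0,\pm1$. These come from the box principle, as in the work of Thue and Pisot on nearly integral sequences \cite[Ch.~I]{salem}, combined with the rounding device of Beck and Spencer \cite{beck,spencer}. To show that such a combination is not too small we use a polynomial of the kind constructed by Borwein, Erd\'elyi and K\'os \cite{bek}.

Section \ref{sec:statement} contains the general statements and Section \ref{sec:proof} their proofs. In Section \ref{sec:cor} we give applications to smooth numbers and to divisors of factorials.

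We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$. The distance from $v$ to the nearest integer is $\|v\|$, the letter $p$ denotes a prime, and $v_p(n)$ is the exponent of $p$ in $n$. Our transforms are $\hat\psi(t)=\int_{\R}\psi(v)e^{-itv}\dif v$ and $\mathcal L\{S;s\}=\int_0^\infty S(u)e^{-su}\dif u$.

\section{Statement of the main theorem}\label{sec:statement}

\subsection{Preliminaries}

We need two classical inequalities, due to Markov and Bernstein \cite[Ch.~5]{borwein-erdelyi}. If $P$ is a real polynomial of degree at most $k$ and $|P|\le1$ on $[0,1]$, then
\begin{align}
|P'(w)|&\le2k^2,&&0\le w\le1,\label{eq:markov}\\
|P(w)|&\le(4|w|+2)^k,&&w\in\C.\label{eq:bernstein}
\end{align}
The second is a weakened form of $|P(w)|\le(h+\sqrt{h^2-1})^k$, where $h=|w|+|w-1|$. We also use
\begin{equation}\label{eq:cos}
8\|v\|^2\le1-\cos2\pi v\le2\pi^2\|v\|^2,\qquad v\in\R.
\end{equation}

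\subsection{The hypothesis on the factors}

Let $\cA\subseteq\{2,3,4,\dots\}$ be any set that contains all primes, and put
\[
Z(s)=\sum_{a\in\cA}a^{-s},\qquad\Re s>1.
\]
On $(1,\infty)$ this function decreases from $\infty$ to $0$. From now on $\rho>1$ denotes the real solution of $Z(\rho)=1$. Let $f_\cA(n)$ be the number of ordered factorizations of $n$ with all factors in $\cA$, where $f_\cA(1)=1$. Then $\sum f_\cA(n)n^{-s}=1/(1-Z(s))$ for $\Re s>\rho$. We set
\[
F(x)=\sum_{n\le x}f_\cA(n),\qquad C_\cA=-\frac1{\rho Z'(\rho)}>0.
\]

\subsection{The main theorem}

\begin{theorem}\label{th:main}
There is $c=c(\cA)>0$ such that
\begin{equation}
F(x)=C_\cA x^{\rho}+O_\cA\Big(x^{\rho}\exp\big(-c(\log x)^{1/(2\rho+1)}\big)\Big),\qquad x\ge2.
\end{equation}
\end{theorem}

The choice $\cA=\{2,3,4,\dots\}$ gives Theorem \ref{th:sample}. The arithmetic input is the following estimate, in which it is essential that there is no implicit constant.

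\begin{theorem}\label{th:sum}
There are absolute constants $C_0,c_0>0$ such that, for every real $t$ and every integer $N\ge C_0\log^2(|t|+2)$,
\begin{equation}\label{eq:sum}
\bigg|\sum_{n\le N}n^{it}\bigg|\le N\bigg(1-c_0\min\bigg\{t^2,\frac1{\log^2(|t|+2)}\bigg\}\bigg).
\end{equation}
\end{theorem}

The required length cannot be lowered to a small multiple of $\log(|t|+2)$. Indeed, Dirichlet's theorem gives an integer $1\le\tau\le e^{O(N)}$ with $\|\tau\log p\|\le N^{-2}$ for all $p\le N$. For $t=2\pi\tau$ the sum in \eqref{eq:sum} then has modulus $N-O(N^{-3}\log^2N)$.

\section{Proof of the main theorem}\label{sec:proof}

In this section constants may depend on $\cA$, except in Lemma \ref{lem:key} and in the proof of Theorem \ref{th:sum}. We begin with the rough bound.

\begin{lemma}\label{lem:rough}
We have $F(x)\le2x^{\rho}$ for all $x>0$.
\end{lemma}

\begin{proof}
Draw $a_1,a_2,\ldots\in\cA$ independently, each $a$ having probability $a^{-\rho}$. An integer $n$ occurs among the products $1,a_1,a_1a_2,\dots$ with probability $f_\cA(n)n^{-\rho}$. At most one of these products lies in $(x/2,x]$. Hence $F(x)-F(x/2)\le x^{\rho}$, and the lemma follows by dyadic summation.
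\end{proof}

We shall estimate the function
\begin{equation}\label{eq:S}
S(u)=e^{-\rho u}F(e^u)-C_\cA\max\{1-e^{-\rho u},0\},\qquad u\in\R.
\end{equation}
It is bounded and vanishes for $u<0$. For $v\ge0$, the monotonicity of $F$ and Lemma \ref{lem:rough} give
\[
e^{-\rho(u+v)}F(e^{u+v})\ge e^{-\rho v}e^{-\rho u}F(e^u)\ge e^{-\rho u}F(e^u)-2\rho v.
\]
Therefore $S(u)+Mu$ is non-decreasing, with $M=\rho(2+C_\cA)$. Also,
\begin{equation}\label{eq:laplace}
\mathcal L\{S;s\}=\frac1{s+\rho}\bigg(\frac1{1-Z(s+\rho)}-\frac{\rho C_\cA}{s}\bigg),\qquad\Re s>0.
\end{equation}

The next lemma is the Tauberian lemma of \cite[Lemma 3.2]{deb-wi} in the form we need. As we do not optimize $c$, the kernel
\[
\phi(v)=\pi^{-1/2}\,v\,e^{-(v-1)^2}
\]
is sufficient. It satisfies $v\phi(v)\ge0$, $\int\phi(v)\dif v=1$ and $\int v\phi(v)\dif v=3/2$.

\begin{lemma}\label{lem:taub}
For $u\in\R$ and $\lambda>0$, let $I_\pm=\int_{\R}S(u\pm v/\lambda)\phi(v)\dif v$. Then
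\[
I_--\frac{3M}{2\lambda}\le S(u)\le I_++\frac{3M}{2\lambda}.
\]
\end{lemma}

\begin{proof}
The expressions $S(u+v/\lambda)-S(u)+Mv/\lambda$ and $S(u)-S(u-v/\lambda)+Mv/\lambda$ are non-negative for $v\ge0$ and non-positive for $v\le0$. Their integrals against $\phi$ are thus non-negative.
\end{proof}

We turn to the Diophantine lemma on which the paper rests. The idea is to construct a combination of shifted logarithms that is nearly integral at many points and small near infinity. Near-integrality forces the smallness to spread to a region where it is impossible.

\begin{lemma}\label{lem:key}
There are absolute constants $\tau_0\ge2$ and $C_1,\eta>0$ such that
\[
\sum_{1\le n\le C_1\log^2\tau}\|\tau\log(n+\beta)-\gamma\|^2>\eta
\]
whenever $\tau\ge\tau_0$, $0\le\beta\le1$ and $\gamma\in\R$.
\end{lemma}

\begin{proof}
Put $A=60^8$ and fix an integer $B$ with $\log(B/2)\ge10^4\log^2A$. Choose first $a\in(0,1)$ and then $\eta>0$ so small that
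\begin{equation}\label{eq:eta}
a^{-128\eta B}\Big(\frac{1+a}{1-a}\Big)^{B}\le2^{1/4}.
\end{equation}
We take $\tau$ large in terms of these constants. Write $L=\log\tau$, let $r$ be the least odd integer with $r\ge L/(8\log A)$, and set $H=(r^2-1)/2$ and $K=16r$. Then
\begin{equation}\label{eq:param}
H\ge\frac{L^2}{192\log^2A},\qquad K^2\le768H,\qquad A^K\ge\tau^2,\qquad8H\le\tau.
\end{equation}
Let $\theta_n\in[-1/2,1/2]$ be congruent to $\tau\log(n+\beta)-\gamma$ modulo $1$. Since $(B+1)H\ll L^2$, it suffices to derive a contradiction from
\begin{equation}\label{eq:assume}
\sum_{n\le(B+1)H}\theta_n^2\le\eta.
\end{equation}

\emph{Step 1: the coefficients.} We claim that there are $d_1,\dots,d_H\in\{-1,0,1\}$, not all zero, such that, with $\mu_i=\sum_{j}d_j(j/H)^i$,
\begin{gather}
\bigg|\sum_{j=1}^Hd_j\theta_{n+j}\bigg|\le\frac18,\qquad1\le n\le BH,\label{eq:noise}\\
\mu_0=0,\qquad|\mu_i|\le\frac{(B/2)^i}{8\tau},\qquad i\ge1.\label{eq:moments}
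\end{gather}

For $\epsilon\in\{-1,1\}^H$ and $1\le n\le BH$, put $Y_n=\sum_j\epsilon_j\theta_{n+j}$ and let $k_n$ be an integer nearest to $4Y_n$. If $k_n\ne0$, then $|4Y_n|\ge1/2$, so in all cases $|k_n|\le64Y_n^2$. By \eqref{eq:assume}, the average of $Y_n^2$ over $\epsilon$ is at most $\eta$. Hence at least $2^{H-1}$ vectors $\epsilon$ satisfy
\[
\sum_{n\le BH}|k_n|\le128\eta BH.
\]
By \eqref{eq:eta}, the number of $(k_n)\in\Z^{BH}$ obeying this inequality is at most
\[
a^{-128\eta BH}\bigg(\sum_{k\in\Z}a^{|k|}\bigg)^{BH}\le2^{H/4}.
\]

The inequality in \eqref{eq:moments} is automatic when $(B/2)^i\ge\tau^2$, because $|\mu_i|\le H\le\tau/8$. This leaves at most $2L/\log(B/2)$ indices $i\ge1$. For each of them, cut $[-H/2,H/2]$ into at most $\tau^2$ intervals of length at most $(B/2)^i/(8\tau)$, and record the one containing $\frac12\sum_j\epsilon_j(j/H)^i$. Record also the value of $\sum_j\epsilon_j$. By \eqref{eq:param}, the number of possible records is at most
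\[
(H+1)\exp\bigg(\frac{4L^2}{\log(B/2)}\bigg)\le(H+1)e^{0.08H}\le2^{H/4}.
\]
As $2^{H/2}<2^{H-1}$, two distinct vectors $\epsilon,\epsilon'$ have the same record and the same $(k_n)$. Then $d=(\epsilon-\epsilon')/2$ satisfies \eqref{eq:noise} and \eqref{eq:moments}.

\emph{Step 2: propagation of smallness.} For $0\le z\le1/A$, consider
\[
g(z)=\tau\sum_{j=1}^Hd_j\log\Big(1+\frac{jz}{H}\Big),\qquad P(z)=\tau\sum_{i=1}^K\frac{(-1)^{i-1}\mu_i}{i}z^i.
\]
Here $P$ is a Taylor polynomial of $g$, and $|g-P|\le\tau HA^{-K}\le1/8$ on $[0,1/A]$. By \eqref{eq:moments}, we have $|P|\le1/8$ on $[0,1/B]$.

Let $z_n=H/(n+\beta)$, and suppose that $1\le n\le BH$ and $z_n\le1/A$. Since $\mu_0=0$,
\[
g(z_n)=\sum_{j=1}^Hd_j\big(\tau\log(n+j+\beta)-\gamma\big)\equiv\sum_{j=1}^Hd_j\theta_{n+j}\pmod 1.
\]
So \eqref{eq:noise} gives, for all such $n$,
\begin{equation}\label{eq:near}
\|P(z_n)\|\le1/4.
\end{equation}

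We claim that $|P|<1/2$ on all of $[0,1/A]$. If not, let $z^*\in(1/B,1/A]$ be the first point at which $|P(z^*)|=1/2$. Rescaling \eqref{eq:markov} shows that $|P'|\le K^2/z^*$ on $[0,z^*]$. Let $n$ be the integer with $H/z^*\le n+\beta<H/z^*+1$. Then $1\le n\le BH$ and
\[
0\le z^*-z_n\le\frac{z^*}{n+\beta}\le\frac{z^*}{AH}.
\]
Consequently $|P(z^*)-P(z_n)|\le K^2/(AH)\le768/A<1/4$. Thus $1/4<|P(z_n)|\le1/2$, contrary to \eqref{eq:near}. This proves the claim.

We may now apply \eqref{eq:bernstein} to $P(w/A)$ on the circle $|w|=1$. Cauchy's estimate yields
\begin{equation}\label{eq:small}
|\mu_i|\le K\,6^KA^i/\tau,\qquad1\le i\le K.
\end{equation}

\emph{Step 3: the contradiction.} Since $r$ is odd, there is a real polynomial $Q$ of degree $q=2(r-1)$ with
\[
Q(\sin^2\varphi)=\Big(\frac{\sin r\varphi}{r\sin\varphi}\Big)^4.
\]
It satisfies $Q(0)=1$ and $0\le Q(w)\le\min\{1,r^{-4}w^{-2}\}$ for $0<w\le1$. Let $j_0$ be the least index with $d_{j_0}\ne0$. Using $H\le r^2/2$, we find
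\begin{equation}\label{eq:large}
\bigg|\sum_{j=1}^Hd_jQ\Big(\frac{j-j_0}{H}\Big)\bigg|\ge1-\sum_{l=1}^\infty\frac1{4l^2}>\frac12.
\end{equation}
On the other hand, write $Q(w-j_0/H)=\sum_{i=0}^qb_iw^i$. By \eqref{eq:bernstein}, this polynomial is bounded by $10^q$ on $|w|=1$, so $|b_i|\le10^q$. The sum in \eqref{eq:large} equals $\sum_{i=1}^qb_i\mu_i$. As $q\le2r\le K$, \eqref{eq:small} bounds its modulus by
\[
\frac{K^2\,60^KA^{2r}}{\tau}=\frac{K^2A^{4r}}{\tau}\le\frac{K^2A^8}{\sqrt\tau},
\]
where we used $r\le L/(8\log A)+2$. This tends to $0$ as $\tau\to\infty$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}]
Write $\Sigma=\sum_{n\le N}n^{it}$ and $t_0=2\pi\tau_0$. By conjugation we may assume $t\ge0$.

Suppose first that $t\le t_0$. If $C_0$ is large, a positive proportion of the pairs $m,n\le N$ satisfy $1/(2t_0)\le\log(m/n)\le1/t_0$. Hence
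\[
2N(N-|\Sigma|)\ge N^2-|\Sigma|^2=\sum_{m,n\le N}\big(1-\cos(t\log(m/n))\big)\gg N^2t^2.
\]

Now let $t>t_0$ and $\tau=t/2\pi$. Choose $\gamma\in\R$ with $\Sigma=e^{2\pi i\gamma}|\Sigma|$. By \eqref{eq:cos},
\[
N-|\Sigma|\ge8\sum_{n\le N}\|\tau\log n-\gamma\|^2.
\]
Put $J=\lfloor C_1\log^2\tau\rfloor$ and $k=\lfloor N/(J+1)\rfloor$. For large $C_0$ we have $k\ge1$, and so $k\gg N/\log^2(t+2)$. The integers $kn+l$ with $1\le n\le J$ and $1\le l\le k$ are distinct and do not exceed $N$. Moreover,
\[
\tau\log(kn+l)-\gamma=\tau\log(n+l/k)-(\gamma-\tau\log k).
\]
Applying Lemma \ref{lem:key} for each $l$, we obtain $N-|\Sigma|\ge8\eta k$, as required.
\end{proof}

Theorem \ref{th:sum} translates into the following information on the Laplace transform.

\begin{lemma}\label{lem:region}
There is $c_1>0$ with the following property. If $T\ge2$ and $\delta=c_1(\log T)^{-2\rho}$, then $\mathcal L\{S;s\}$ extends analytically to the rectangle $|\Re s|\le\delta$, $|\Im s|\le T$, and is $O(1/\delta)$ there.
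\end{lemma}

\begin{proof}
For real $t$, put $\vartheta_n=\|t\log n/2\pi\|$ and $D=\sum_pp^{-\rho}\vartheta_p^2$. Since $\cA$ contains the primes,
\begin{equation}\label{eq:D}
\Re\big(1-Z(\rho+it)\big)=\sum_{a\in\cA}\frac{1-\cos(t\log a)}{a^{\rho}}\ge8D.
\end{equation}
We have $D>0$ for $t\ne0$, because $\log2/\log3$ is irrational. The singularity of \eqref{eq:laplace} at $s=0$ is removable by the choice of $C_\cA$. So $\mathcal L\{S;s\}$ is analytic and bounded on a fixed neighborhood of the segment $[-2i,2i]$.

Let $2\le|t|\le T$ and $N=\lceil C_0\log^2(|t|+2)\rceil$. Theorem \ref{th:sum} and \eqref{eq:cos} give
\[
2\pi^2\sum_{n\le N}\vartheta_n^2\ge N-\bigg|\sum_{n\le N}n^{it}\bigg|\ge c_0C_0.
\]
We transfer this bound to the primes. If $n$ has $m\ge1$ prime factors, counted with multiplicity, each of them is at most $n/2^{m-1}$. Thus
\[
\sum_pv_p(n)p^{\rho-1}\le m\,2^{-(m-1)(\rho-1)}n^{\rho-1}\ll n^{\rho-1}.
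\]
Since $\vartheta_n\le\sum_pv_p(n)\vartheta_p$, the Cauchy-Schwarz inequality yields
\[
\vartheta_n^2\ll N^{\rho-1}\sum_pv_p(n)p^{1-\rho}\vartheta_p^2,\qquad n\le N.
\]
Summing over $n$ and using $\sum_{n\le N}v_p(n)\le2N/p$, we get $1\ll N^{\rho}D$. By \eqref{eq:D},
\[
|1-Z(\rho+it)|\gg(\log T)^{-2\rho}.
\]
As $Z'$ is bounded on $\Re s\ge(1+\rho)/2$, the same lower bound holds for $|1-Z(\rho+\sigma+it)|$ when $|\sigma|\le\delta$, provided $c_1$ is small. The lemma now follows from \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u$ be large and define $\lambda$ by $\log\lambda=cu^{1/(2\rho+1)}$. Take $T=\lambda^2$ in Lemma \ref{lem:region}. Then $\delta\le1$ and $1/\delta\le\lambda$. We fix $c>0$ so small that $\delta u\ge3\log\lambda$.

The kernel $\phi$ has the entire transform
\[
\Phi(s)=\int_{\R}\phi(v)e^{sv}\dif v=(1+s/2)e^{s+s^2/4},
\]
and $\Phi(\pm s/\lambda)\ll\exp(-(\Im s)^2/(5\lambda^2))$ for $|\Re s|\le1$. Parseval's formula, applied to the integrable function $S(w)e^{-\delta w}$, gives
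\[
I_\pm=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}\mathcal L\{S;s\}\,\Phi(\pm s/\lambda)\,e^{us}\dif s.
\]
On this line $\mathcal L\{S;s\}\ll1/\delta$, because $S$ is bounded. Replace the part $|\Im s|\le T$ by the other three sides of the rectangle in Lemma \ref{lem:region}. The left side contributes $O(\delta^{-1}\lambda e^{-\delta u})$. The horizontal sides and the two half-lines contribute $O(\delta^{-1}e^{u-\lambda^2/5})$. Both terms are $O(1/\lambda)$.

Lemma \ref{lem:taub} therefore gives $S(u)\ll1/\lambda$. By \eqref{eq:S}, this is the theorem with $x=e^u$.
\end{proof}

\begin{remark}
We add a comparison that is not used in any proof. If $\zeta$ has no zeros in a half-plane $\Re s>\theta$, the explicit formula gives cancellation in sums of $p^{it}$ of length $(\log t)^{1/(1-\theta)+\varepsilon}$. Inserted in \eqref{eq:D}, this leads to the exponent $(1-\theta)/(\rho-\theta)-\varepsilon$ in place of $1/(2\rho+1)$. In Kalm\'ar's case that is weaker than Theorem \ref{th:sample} for all $\theta\ge0.79$, for instance for $\theta=7/8$. Even the Riemann hypothesis yields in this way only $0.4069\ldots-\varepsilon$, which is still short of $1/\rho$.
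\end{remark}

\section{Corollaries}\label{sec:cor}

Theorem \ref{th:sum} shows that logarithms of long products of small integers are finely distributed. To exploit this we again use a test function with a prescribed sign pattern, this time with compactly supported Fourier transform. The following lemma is a standard local limit argument.

\begin{lemma}\label{lem:local}
There is an absolute constant $b>0$ with the following property. Let $X_k$ be real random variables and let $\sigma_k,\lambda_k\to\infty$. Suppose that
\begin{enumerate}[label=$(\alph*)$]
\item $X_k/\sigma_k$ converges in distribution to the standard normal law,
\item for some fixed $c>0$, uniformly for $|t|\le\lambda_k$,
\[
|\E e^{itX_k}|\le e^{-c\sigma_k^2t^2}+o\big(1/(\sigma_k\lambda_k)\big).
\]
\end{enumerate}
Then, for all large $k$, we have $|X_k|<b/\lambda_k$ with positive probability.
\end{lemma}

\begin{proof}
Take a real Schwartz function $g\ne0$ with $\operatorname{supp}\hat g\subseteq[-1/2,1/2]$. Choose $b$ so that $\psi(v)=(b^2-v^2)g(v)^2$ has positive integral. Then $\psi\le0$ outside $(-b,b)$ and $\operatorname{supp}\hat\psi\subseteq[-1,1]$. Omitting the index $k$, we have
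\[
2\pi\sigma\lambda\,\E\psi(\lambda X)=\int_{-\sigma\lambda}^{\sigma\lambda}\hat\psi\Big(\frac{w}{\sigma\lambda}\Big)\,\E e^{iwX/\sigma}\dif w.
\]
By $(a)$, the integrand tends to $\hat\psi(0)e^{-w^2/2}$ for each $w$. By $(b)$, the range $|w|>W$ contributes $O(\int_W^\infty e^{-cw^2}\dif w)+o(1)$. The integral therefore tends to $\sqrt{2\pi}\,\hat\psi(0)>0$, so $\E\psi(\lambda X)>0$ for large $k$.
\end{proof}

An integer is $y$-smooth if it has no prime factor larger than $y$. When $y\ge\exp((\log x)^{2/3+\varepsilon})$, such integers exist in intervals as short as $[x,x+x^{1/2+\varepsilon}]$ \cite{harman}. Our concern is much smaller $y$, such as $y=\log x$. There the theorem of Hildebrand and Tenenbaum \cite[Th.~4]{hildebrand-tenenbaum}, which also counts the smooth numbers, reaches intervals $[x,x+x/z]$ with $\log z=(\log y)^{3/2-\varepsilon}$.

\begin{corollary}\label{cor:smooth}
There are absolute constants $c,y_0>0$ such that, for $x\ge y\ge y_0$, the interval $[x,x+x/z]$ contains a $y$-smooth integer, where
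\[
\log z=c\min\bigg\{y^{1/2},\Big(\frac{\log x}{\log\log x}\Big)^{1/3}\bigg\}.
\]
\end{corollary}

\begin{proof}
It suffices to argue along an arbitrary sequence of pairs $(x,y)$ with $x\ge y\to\infty$. Let $c_2>0$ be a small constant, let $\Lambda$ be $c_2$ times the minimum above, and put $\lambda=e^{\Lambda}$ and $N=\lceil4C_0\Lambda^2\rceil$. Then $N\le\min\{y,\log x\}$. Set
\[
m=\frac1N\sum_{n\le N}\log n\le\log\log x,\qquad r=\Big\lceil\frac{\log x}{m}\Big\rceil\ge\frac{\log x}{\log\log x}\ge\Big(\frac{\Lambda}{c_2}\Big)^3.
\]
Let $n_1,\dots,n_r$ be independent and uniform in $\{1,\dots,N\}$, and define
\[
X=\log(n_1\cdots n_r)-\log x-b/\lambda,\qquad\sigma=\sqrt r.
\]
As $N\to\infty$, the variance of $\log(N/n_1)$ tends to $1$ and its third moment stays bounded. Also $|\E X|\le m+1=o(\sigma)$. So $(a)$ follows from Lyapunov's central limit theorem.

For $|t|\le\lambda$ we have $\log(|t|+2)\le2\Lambda$, and Theorem \ref{th:sum} gives
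\[
|\E e^{itX}|\le e^{-c_0rt^2}+\exp\big(-c_0r/(4\Lambda^2)\big).
\]
Since $\Lambda\le c_2r^{1/3}$, the last term is $o(1/(\sigma\lambda))$ if $c_2^3<c_0/4$. This is $(b)$. By Lemma \ref{lem:local}, some product $n_1\cdots n_r$ lies between $x$ and $xe^{2b/\lambda}$. That product is $y$-smooth, and the corollary follows with $c=c_2/2$.
\end{proof}

Our last application concerns the divisors of $n!$ near $\sqrt{n!}$. Berend and Harmse \cite{berend-harmse} bounded their relative gaps by $\exp(-c\log^2n)$.

\begin{corollary}\label{cor:factorial}
There is an absolute constant $c>0$ such that the following holds for all large $n$. If $|\log(x/\sqrt{n!})|\le\sqrt n$, then $n!$ has a divisor $d$ with
\[
x\le d\le x\big(1+\exp(-cn^{1/3})\big).
\]
\end{corollary}

\begin{proof}
Again we argue along a sequence with $n\to\infty$. Put $\Lambda=c_2n^{1/3}$ and $\lambda=e^\Lambda$. Let $\epsilon_1,\dots,\epsilon_n$ be independent and uniform in $\{0,1\}$, and define
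\[
X=\sum_{m\le n}\epsilon_m\log m-\log x-\frac b\lambda,\qquad\sigma^2=\frac14\sum_{m\le n}\log^2m\sim\frac{n\log^2n}{4}.
\]
The mean of $X$ and the random summands are all $o(\sigma)$, so $(a)$ holds by the central limit theorem.

Next, $|\E e^{itX}|=\prod_{m\le n}|\cos(\frac t2\log m)|$. For $|t|\le1/\log n$ this is at most $e^{-\sigma^2t^2/2}$. For $1/\log n\le|t|\le\lambda$ we use $|\cos(v/2)|\le e^{-(1-\cos v)/4}$ and Theorem \ref{th:sum} to obtain
\[
|\E e^{itX}|\le\exp\bigg(-\frac14\bigg(n-\bigg|\sum_{m\le n}m^{it}\bigg|\bigg)\bigg)\le\exp\Big(-\frac{c_0n}{16\Lambda^2}\Big).
\]
This is $o(1/(\sigma\lambda))$ if $c_2^3<c_0/16$, so $(b)$ holds. Lemma \ref{lem:local} provides a divisor $\prod_{m\le n}m^{\epsilon_m}$ of $n!$ between $x$ and $xe^{2b/\lambda}$, and we take $c=c_2/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beck} J.~Beck, \emph{Roth's estimate of the discrepancy of integer sequences is nearly sharp,} Combinatorica \textbf{1} (1981), 319--325.

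\bibitem{berend-harmse} D.~Berend, J.~E.~Harmse, \emph{Gaps between consecutive divisors of factorials,} Ann. Inst. Fourier \textbf{43} (1993), 569--583.

\bibitem{borwein-erdelyi} P.~Borwein, T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities,} Graduate Texts in Mathematics, 161, Springer-Verlag, New York, 1995.

\bibitem{bek} P.~Borwein, T.~Erd\'elyi, G.~K\'os, \emph{Littlewood-type problems on $[0,1]$,} Proc. London Math. Soc. (3) \textbf{79} (1999), 22--46.

\bibitem{deb-ik} G.~Debruyne, \emph{A general quantified Ingham-Karamata Tauberian theorem,} Adv. Math. \textbf{493} (2026), 110920.

\bibitem{deb-wi} G.~Debruyne, \emph{A general quantified Wiener-Ikehara theorem,} preprint, arXiv:2610.31016.

\bibitem{dhn} M.~Del\'eglise, M.~O.~Hernane, J.-L.~Nicolas, \emph{Grandes valeurs et nombres champions de la fonction arithm\'etique de Kalm\'ar,} J. Number Theory \textbf{128} (2008), 1676--1716.

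\bibitem{ford} K.~Ford, \emph{Vinogradov's integral and bounds for the Riemann zeta function,} Proc. London Math. Soc. (3) \textbf{85} (2002), 565--633.

\bibitem{harman} G.~Harman, \emph{Short intervals containing numbers without large prime factors,} Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 1--5.

\bibitem{hildebrand-tenenbaum} A.~Hildebrand, G.~Tenenbaum, \emph{On integers free of large prime factors,} Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{hwang} H.-K.~Hwang, \emph{Distribution of the number of factors in random ordered factorizations of integers,} J. Number Theory \textbf{81} (2000), 61--92.

\bibitem{ikehara} S.~Ikehara, \emph{On Kalm\'ar's problem in ``Factorisatio Numerorum'' II,} Proc. Phys.-Math. Soc. Japan (3) \textbf{23} (1941), 767--774.

\bibitem{kalmar} L.~Kalm\'ar, \emph{\"Uber die mittlere Anzahl der Produktdarstellungen der Zahlen (Erste Mitteilung),} Acta Litt. Sci. Szeged \textbf{5} (1931), 95--107.

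\bibitem{klazar-luca} M.~Klazar, F.~Luca, \emph{On the maximal order of numbers in the ``factorisatio numerorum'' problem,} J. Number Theory \textbf{124} (2007), 470--490.

\bibitem{salem} R.~Salem, \emph{Algebraic numbers and Fourier analysis,} D.~C.~Heath, Boston, 1963.

\bibitem{spencer} J.~Spencer, \emph{Six standard deviations suffice,} Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\end{thebibliography}
\end{document}
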